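\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ome}{\omega}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hf}{{\hat f}}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}

\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Uncertainty via interpolation]%
  {Uncertainty in finite planes via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\baselineskip=16pt

\begin{abstract}
We give a short, self-contained proof of the uncertainty inequalities of
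Bir\'o and Lev for functions $f\colon\F_p^2\to\C$, including the bound
$|\supp f||\supp\hf|\ge3p(p-2)$ with its list of exceptions. The main
observation is that if polynomials of degree at most $d<p$ interpolate on
$\supp\hf$, then the zeros of $f$ lie on a curve of degree at most $d$.

The argument gives more than the original statements. The inequality that
Bir\'o and Lev obtained for rational-valued functions holds for
complex-valued ones, as they conjectured, and their bounds of order $p^{3/2}$
and $p^{4/3}$ are both raised to order $p^2$.
\end{abstract}

\maketitle

\section{Introduction and background}\label{s:intro}

If a nonzero function $f$ on a finite abelian group $G$ has small support,
then its Fourier transform has large support: classically,
$|\supp f||\supp\hf|\ge|G|$. Equality here comes from cosets of subgroups,
and much more is true when there are no subgroups besides the trivial ones.
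Throughout, $p$ is a prime.

\begin{alphatheorem}[Bir\'o~\cite{bi}, Tao~\cite{ta}]\label{t:bt}
Every nonzero function $f\colon\F_p\to\C$ satisfies
  $$ |\supp f|+|\supp\hf|\ge p+1. $$
\end{alphatheorem}

Our subject is the plane $\F_p^2$, which we identify with its dual by means
of the dot product. For a nonzero function $f\colon\F_p^2\to\C$ we write
  $$ S:=\supp f,\quad X:=\supp\hf,\quad
     m:=\min\{|S|,|X|\},\quad M:=\max\{|S|,|X|\}. $$
The \emph{smaller support} is whichever of $S$ and $X$ has size $m$; in case
of a tie, either may be chosen. For an integer $k\in[1,p]$, consider the
inequality
\begin{equation}\tag{$U_k$}
  \frac mk+\frac M{p+1-k}\ge p+1.
\end{equation}
Meshulam's generalization of Theorem~\ref{t:bt} takes the following form in
the plane.

\begin{alphatheorem}[Meshulam~\cite{me}]\label{t:me}
Every nonzero function $f\colon\F_p^2\to\C$ satisfies $(U_1)$.
\end{alphatheorem}

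Bir\'o and Lev~\cite{bl} conjectured that $(U_k)$ can fail only when $S$ or
$X$ is covered by few lines, and proved five theorems and a corollary in this
direction. We collect all six results in one statement. Call $f$
\emph{degenerate} if its smaller support is a line with at most one point
removed, and the other support consists of one or two lines orthogonal to it.

\begin{alphatheorem}[{Bir\'o--Lev~\cite[Theorems 1--5, Corollary 1]{bl}}]%
\label{t:bl}
Let $f\colon\F_p^2\to\C$ be nonzero, and let $\eps\in(0,1)$.
\begin{itemize}
\item[i)] If $p\ge3$ and $f$ is rational-valued, then $(U_2)$ holds, unless
  $f$ is constant on the cosets of a subgroup of order $p$.
\item[ii)] If $p\ge3$, then $(U_{p-1})$ holds, unless $S$ and $X$ are
  orthogonal lines.
\item[iii)] If $p\ge3$, then $(U_{p-2})$ holds or $m\ge\frac32(p-1)$, unless
  $f$ is degenerate.
\item[iv)] If $p\ge31$, then $m\ge2(1-\eps)p$ or $M\ge\eps p^{3/2}$, unless
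  the smaller support lies on a line.
\item[v)] We have $m\ge3(1-\eps)p$ or $M\ge\frac16\eps p^{4/3}$, unless the
  smaller support is covered by two lines.
\item[vi)] If $p\ge5$, then $|S||X|\ge3p(p-2)$, unless $m\le2$ or $f$ is
  degenerate.
\end{itemize}
\end{alphatheorem}

For the connection of these inequalities with R\'edei's problem on
directions, see~\cite{le,gks}.

The only earlier proof of Theorem~\ref{t:bl} known to us is the original one,
which has a separate argument for each part. Besides Theorems~\ref{t:bt}
and~\ref{t:me}, it uses the blocking set theorem of Jamison~\cite{ja} and
Brouwer--Schrijver~\cite{bs} for parts i)--iii), with a stability version for
part~i). Parts iv) and~v) are considerably longer; they rely on Sz\H onyi's
theorem on directions~\cite{sz} and on an analysis of auxiliary convolutions,
quadratic and cubic in $f$.

\section{Summary of results}\label{s:results}

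We derive Theorem~\ref{t:bl} from two inequalities, without assuming any of
the results just listed. The first is the case $k=2$ of the conjecture of
Bir\'o and Lev.

\begin{theorem}\label{t:two}
If $f\colon\F_p^2\to\C$ is a nonzero function whose smaller support does not
lie on a line, then
  $$ \frac12\,m+\frac1{p-1}\,M\ge p+1. $$
\end{theorem}

This one inequality accounts for all parts of Theorem~\ref{t:bl} other
than~v). In part~iv) it gives $M\ge\eps p^2$, for every prime $p$.

\begin{remark}
Equality holds for $f(x_1,x_2)=(\ome^{x_1}-1)\prod_{j=1}^{b-1}
(\ome^{x_2}-\ome^j)$, where $\ome=\exp(2\pi i/p)$ and $2\le b\le p-1$. Here
$|X|=2b$ and $|S|=(p-1)(p+1-b)$.
\end{remark}

\begin{theorem}\label{t:three}
If $f\colon\F_p^2\to\C$ is a nonzero function whose smaller support is not
covered by two lines, then
  $$ \frac13\,m+\frac2p\,M\ge p. $$
\end{theorem}

Consequently, $m<3(1-\eps)p$ forces $M>\frac12\eps p^2$, which proves and
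strengthens Theorem~\ref{t:bl}~v).

\begin{remark}
As $M\le p^2$, the exponent $2$ in the last estimate is best possible.
Theorem~\ref{t:three} is still weaker, for large $p$, than the conjectured
inequality $(U_3)$, which we do not prove.
\end{remark}

Section~\ref{s:notation} fixes the notation. In Section~\ref{s:basic} we
place the zeros of $f$ on a curve, and count the points of that curve.
Theorems~\ref{t:two} and~\ref{t:three} are proved in Sections~\ref{s:two}
and~\ref{s:three}. The appendix contains the elementary computations leading
from Theorem~\ref{t:two} to the remaining parts of Theorem~\ref{t:bl},
exceptions included.

\section{Fourier transform: notation and conventions}\label{s:notation}

Let $\ome:=\exp(2\pi i/p)$. For $r\in\{1,2\}$ and $f\colon\F_p^r\to\C$ we
have
  $$ \hf(\xi)=p^{-r}\sum_{x}f(x)\,\ome^{-\xi\cdot x},\qquad
     f(x)=\sum_{\xi\in X}\hf(\xi)\,\ome^{\xi\cdot x}, $$
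where, as before, $X=\supp\hf$. Replacing $f$ with $\hf$ turns the pair
$(S,X)$ into $(X,-S)$, so in Theorems~\ref{t:two} and~\ref{t:three} we may
take $X$ to be the smaller support. Composing $f$ with an invertible linear
map $A$ turns $(S,X)$ into $(A^{-1}S,A^TX)$, so we are free to change
coordinates.

Suppose that $X\seq\F_p^2$ meets exactly $K$ horizontal lines, at the heights
$\eta_1,\dotsc,\eta_K$, in $n_1,\dotsc,n_K$ points respectively. Grouping the
terms of the Fourier expansion, we get
\begin{equation}\label{e:rows}
  f(x_1,x_2)=\sum_{i=1}^K g_i(x_1)\,\ome^{\eta_ix_2},
                                      \qquad |\supp\hat g_i|=n_i.
\end{equation}

\section{Basic lemmas}\label{s:basic}

A set $Y\seq\F_p^r$ is \emph{$d$-independent} if for every $y\in Y$ some
polynomial over $\F_p$ of degree at most $d$ vanishes on $Y\stm\{y\}$ but not
at $y$. Equivalently, polynomials of degree at most $d$ interpolate every
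function $Y\to\F_p$.

The next lemma is the heart of the paper. Reduction modulo $\ome-1$ is
familiar from proofs of Theorem~\ref{t:bt}, and our first step is that of
Frenkel~\cite{fr}. In characteristic zero, a link between interpolation and
the lowest Taylor terms of exponential sums underlies the work of de Boor and
Ron~\cite{br}.

\begin{lemma}\label{l:curve}
Let $f\colon\F_p^r\to\C$ be nonzero, and let $0\le d<p$. If $X$ is
$d$-independent, then some nonzero polynomial over $\F_p$ of degree at most
$d$ vanishes at all zeros of $f$.
\end{lemma}

\begin{proof}
Put $\lam:=\ome-1$, so that $\Z[\ome]/(\lam)=\F_p$, and represent points of
$\F_p^r$ by vectors of nonnegative integers. Let $Z$ be the zero set of $f$.
The linear system
  $$ \sum_{\xi\in X}c_\xi\,\ome^{\xi\cdot z}=0,\qquad z\in Z, $$
has the nonzero solution $c=\hf$. It therefore has a nonzero solution over
$\Q(\ome)$, which we scale so that all $c_\xi$ lie in $\Z[\ome]$ and some
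$c_{\xi_0}$ is not divisible by $\lam$. If $R$ is a polynomial of degree at
most $d$ vanishing modulo $p$ on $X\stm\{\xi_0\}$ but not at $\xi_0$, then
$\sum_\xi c_\xi R(\xi)\not\equiv0\pmod\lam$. Hence there is a monomial
$\xi^\alpha$, of some degree $t\le d$, with
$\sum_\xi c_\xi\xi^\alpha\not\equiv0\pmod\lam$.

Truncate the binomial expansion of $\ome^{\xi\cdot x}=(1+\lam)^{\xi\cdot x}$
to obtain the polynomial
  $$ F(x):=t!\sum_{\xi\in X}c_\xi\sum_{j=0}^t\binom{\xi\cdot x}{j}\lam^j
                                     \ \in\Z[\ome][x_1,\dotsc,x_r]. $$
Its degree is at most $t$, and its values on $Z$ are divisible by
$\lam^{t+1}$. On the other hand, its coefficient at $x^\alpha$ is
  $$ \lam^t\,\frac{t!}{\alpha_1!\dotsm\alpha_r!}
                                    \sum_{\xi\in X}c_\xi\xi^\alpha, $$
which is not divisible by $\lam^{t+1}$, since $t<p$. Thus, if $\lam^\nu$ is
the largest power of $\lam$ dividing all coefficients of $F$, then
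$\nu\le t$, and the reduction of $\lam^{-\nu}F$ modulo $\lam$ is the required
polynomial.
\end{proof}

For $r=1$ the set $X$ is always $(|X|-1)$-independent, so $f$ has at most
$|X|-1$ zeros. This is Theorem~\ref{t:bt}, which we may now use.

For $r=2$ we need to count the points on a curve. The two bounds below are
known from the study of the smallest two weights of Reed--Muller codes;
see~\cite{ge}.

\begin{lemma}\label{l:count}
If a nonzero polynomial $P$ over $\F_p$ of degree at most $d<p$ vanishes on
$Z\seq\F_p^2$, then $|Z|\le dp$. If, in addition, $Z$ contains no line, then
$|Z|\le d(p-1)+1$.
\end{lemma}

\begin{proof}
Removing a linear factor of $P$ lowers $d$ by one and loses at most $p$
points of $Z$, or at most $p-1$ points if $Z$ contains no line. We may thus
assume that $P$ has no linear factor. Its restriction to each of the $p(p+1)$
lines is then a nonzero polynomial, with at most $d$ roots counted with
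multiplicity. A point $z\in Z$ is a root on $p+1$ lines, and a multiple root
on at least one of them, namely on a line whose direction $v$ satisfies
$v\cdot\nabla P(z)=0$. Hence
  $$ |Z|\le\frac{dp(p+1)}{p+2}=d(p-1)+\frac{2d}{p+2}, $$
and both assertions follow.
\end{proof}

\section{Proof of Theorem~\ref{t:two}}\label{s:two}

We start with a classical criterion for independence (see~\cite{egh}).

\begin{lemma}\label{l:pairs}
Let $d\ge1$. If $Y\seq\F_p^2$ has at most $2d+1$ points, no $d+2$ of which
are collinear, then $Y$ is $d$-independent.
\end{lemma}

\begin{proof}
Fix $y\in Y$, and list the other points as $y_1,y_2,\dotsc$ so that those on
any one line through $y$ are consecutive. Each such block has at most $d$
terms, so the line through $y_i$ and $y_{i+d}$ misses $y$. Grouping the
indices modulo $d$, we split $Y\stm\{y\}$ into at most $d$ pairs and
singletons, each lying on a line that misses $y$. Multiply the equations of
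these lines.
\end{proof}

If $m\ge2(p-1)$, then Theorem~\ref{t:two} is immediate from $M\ge m$. It
therefore suffices to prove the following, where we do not assume that
$|X|\le|S|$.

\begin{proposition}\label{p:two}
Let $f\colon\F_p^2\to\C$. If $X$ does not lie on a line and $n:=|X|<2p$, then
  $$ |S|\ge(p-1)\Big(p+1-\frac n2\Big). $$
\end{proposition}

\begin{proof}
Let $K\ge2$ be the least number of parallel lines covering $X$.

If $K\le n/2$, we use the slicing argument of Meshulam~\cite{me} (compare
also~\cite[Lemma~1]{bl}). Make the $K$ lines horizontal. In~\eqref{e:rows}
some $n_i$ is at most $n/K$, so by Theorem~\ref{t:bt} we have $g_i(x_1)\ne0$
for at least $p+1-n/K$ values of $x_1$. For each of them, by
Theorem~\ref{t:bt} again, $f(x_1,x_2)\ne0$ for at least $p+1-K$ values of
$x_2$. Hence $|S|$ is at least
\begin{equation}\label{e:identity}
  (p+1-K)\Big(p+1-\frac nK\Big)
     =(p-1)\Big(p+1-\frac n2\Big)+\frac{(p+1)(K-2)(n-2K)}{2K},
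\end{equation}
and the last term is nonnegative.

Now suppose that $K>n/2$, and let $d:=\lfloor n/2\rfloor<p$. No line contains
$d+2$ points of $X$, as otherwise $K\le n-d-1\le d$. By
Lemmas~\ref{l:pairs} and~\ref{l:curve}, a nonzero polynomial of degree at
most $d$ vanishes at the zeros of $f$. Also, $f$ does not vanish on a whole
line: in coordinates making that line vertical, every $g_i$ in~\eqref{e:rows}
would have a zero, so every $n_i$ would be at least $2$, giving $K\le n/2$.
Lemma~\ref{l:count} now yields
\[
  |S|\ge p^2-d(p-1)-1=(p-1)(p+1-d). \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:three}}\label{s:three}

The plan is to find a line rich in points of $X$, delete it, and apply
Proposition~\ref{p:two}. The line is supplied by the next lemma. It can be
deduced from Couvreur's description of small dependent sets~\cite{co}, but we
prove it directly; inequality~\eqref{e:cb} is an instance of a standard
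property of Cayley--Bacharach sets (see~\cite{gkr}).

\begin{lemma}\label{l:triples}
Let $d>p/2$ be an integer. If $Y\seq\F_p^2$ has fewer than $3d$ points, no
$d+1$ of which are collinear, then $Y$ is $d$-independent.
\end{lemma}

\begin{proof}
Let $Y$ be a minimal counterexample, and let $V_j$ be the space of functions
on $Y$ given by polynomials of degree at most $j$. By Lemma~\ref{l:pairs},
$|Y|\ge2d+2\ge p+3$. So $Y$ is not covered by two lines, and one of the $p+1$
lines through a point of $Y$ contains two further points of $Y$. A conic with
three collinear points splits into lines. Thus $Y$ lies on no conic, and
$\dim V_2=6$.

Some nonzero $w\colon Y\to\F_p$ is orthogonal to $V_d$. By minimality, no
such $w$ has a zero; hence $w$ is unique up to a scalar, and
$\dim V_d=|Y|-1$. The six-dimensional space $wV_2$ is orthogonal to
$V_{d-2}$, whence
\begin{equation}\label{e:cb}
  \dim V_{d-2}\le|Y|-6.
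\end{equation}

Order the monomials by degree, and then by the exponent of $x_1$. Call a
monomial \emph{standard} if, as a function on $Y$, it is not a linear
combination of earlier ones. Divisors of standard monomials are standard, and
if $a_j$ counts the standard monomials of degree $j$, then
$\dim V_j=a_0+\dotsb+a_j$. In particular, $a_0=1$, $a_1=2$, and
$a_{d-1}+a_d\ge5$ by~\eqref{e:cb}, so that $a_{d-1}\ge3$ or $a_d\ge3$.

Three monomials of degree $j\ge3$ have at least three divisors of degree
$j-1$. This is clear if they share a variable; if not, they are $x_1^j$,
$x_2^j$, and a multiple of $x_1x_2$, and they have divisors of the same three
kinds. It follows that $a_j\ge3$ for $2\le j\le d-1$. Therefore
$\dim V_{d-2}\ge3(d-2)$, and~\eqref{e:cb} gives $|Y|\ge3d$, a contradiction.
\end{proof}

Deleting frequencies by a convolution is an idea from~\cite[Sections 8
and~9]{bl}. Here a single two-term difference is enough.

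\begin{proof}[Proof of Theorem~\ref{t:three}]
Let $X$ be the smaller support, put $s:=|S|/p$, and suppose that
$|X|+6s<3p$. Since two lines do not cover $X$, the prime $p$ is odd and
$|X|\ge5$; hence $2s<p-1$. Theorem~\ref{t:two} gives $|S|\ge2(p-1)$, so
$s\ge1$. The integer $d$ defined by $p-s-1\le d<p-s$ therefore satisfies
  $$ p/2<d<p \quad\text{and}\quad |X|<3(p-2s)\le3d. $$

As $f$ has $p(p-s)>dp$ zeros, Lemmas~\ref{l:curve} and~\ref{l:count} show
that $X$ is not $d$-independent. By Lemma~\ref{l:triples}, some line
$L=\{\xi\colon\xi\cdot h=a\}$ contains at least $d+1\ge p-s$ points of $X$.
The Fourier transform of
  $$ g(x):=f(x+h)-\ome^af(x) $$
is $(\ome^{\xi\cdot h}-\ome^a)\hf(\xi)$. Its support $X\stm L$ does not lie
on a line, and has fewer than $2p-5s$ points. Applying
Proposition~\ref{p:two} to $g$, and recalling that $2s<p-1$, we reach the
contradiction
\[
  2ps=2|S|\ge|\supp g|>(p-1)(1+2s)>2ps. \qedhere
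\]
\end{proof}

\appendix
\section*{Appendix: Recovering Theorem~\ref{t:bl} and its exceptions}

Part v) was obtained in Section~\ref{s:results}. For the other parts we
distinguish two cases.

\subsection*{The smaller support does not lie on a line}
Then $m\ge3$, and Theorem~\ref{t:two} gives $(U_2)$; that is,
\begin{equation}\label{e:M}
  M\ge(p-1)\Big(p+1-\frac m2\Big).
\end{equation}
This proves i), and also ii), since $m\le M$.

For iii), if $m<\frac32(p-1)$, then $p\ge5$ and $m\le2(p-2)$. With $K=p-2$
and $n=m$, the last term of the identity~\eqref{e:identity} is thus
nonpositive, and~\eqref{e:M} gives $M\ge3\big(p+1-\frac m{p-2}\big)$, which
is $(U_{p-2})$.

For iv), if $m<2(1-\eps)p$, then $(1-\eps)p>1$, and~\eqref{e:M} gives
  $$ M>(p-1)(1+\eps p)>\eps p^2. $$

For vi), if $m\ge2p$, then $mM\ge4p^2$; and if $3\le m\le2p-1$, then
  $$ mM\ge\frac{p-1}2\,m(2p+2-m)\ge\frac32\,(p-1)(2p-1)>3p(p-2). $$

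\subsection*{The smaller support lies on a line}
Applying~\eqref{e:rows} with $K=1$ to $f$ or to $\hf$, we see that the other
support is a union of lines orthogonal to the given one. If there are $\ell$
of them, then $M=p\ell$, and $m\ge p+1-\ell$ by Theorem~\ref{t:bt}. In
particular, $S$ and $X$ are orthogonal lines if $\ell=1$, and $f$ is
degenerate if $\ell\le2$. Moreover,
  $$ \frac mk+\frac M{p+1-k}\ge\frac{p+1-\ell}k+\frac{p\ell}{p+1-k}. $$
The right-hand side is nondecreasing in $\ell$ and equals $p+1$ at
$\ell=p+1-k$, so
\begin{equation}\label{e:ell}
  (U_k)\ \text{holds whenever}\ \ell\ge p+1-k.
\end{equation}
Taking $k=p-1$ and $k=p-2$ proves ii) and iii). Part iv) asserts nothing in
the present case. For vi) we may assume that $m,\ell\ge3$, and then
  $$ mM=pm\ell\ge3p(m+\ell-3)\ge3p(p-2). $$

Finally, let $f$ be rational-valued and $p\ge3$. For $j\in\F_p^\times$ the
numbers $\hf(\xi)$ and $\hf(j\xi)$ are Galois conjugates, so $X$ is invariant
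under nonzero dilations. If $X\seq H^\perp$ for a subgroup $H$ of order $p$,
then $f$ is constant on the cosets of $H$, which is the exception in~i). (For
nonconstant $f$, invariance shows that $X$ is then $H^\perp$ or
$H^\perp\stm\{0\}$, according as $\sum_xf(x)$ is nonzero or zero.) Otherwise
$X$ contains two linearly independent vectors together with their negatives,
and so does not lie on a line. It is therefore $X$ that consists of $\ell$
parallel lines. One of them misses the origin and has $p-1$ distinct dilates.
Hence $\ell\ge p-1$, and~\eqref{e:ell} gives $(U_2)$. This proves~i), and
completes the proof of Theorem~\ref{t:bl}. \qed

\end{document}
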